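\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title[Nodal domains of additive Gaussian fields]{A short proof that the nodal domains of \\ additive Gaussian fields are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Muirhead's theorem that the excursion set $\{f\le\ell\}$ of a planar additive Gaussian field has only bounded components if $\ell\le 0$, and exactly one unbounded component if $\ell>0$. The original proof rests on the Gumbel and Poisson limit theorems for Gaussian extremes and on hypercontractivity. We replace all of these by a comparison with independent blocks and a single Cameron--Martin shift. The argument also removes the smoothness assumption and allows slower decay of correlations.
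\end{abstract}

\maketitle

\section{Introduction}

For a continuous centred stationary Gaussian field $f$ on the plane, a basic problem is to find the levels $\ell$ at which $\{f\le\ell\}$ has an unbounded connected component. Criteria for the critical level to be finite go back to Molchanov and Stepanov \cite{ms83}, and this level is now known to be zero for a wide class of fields \cite{mrv23}. Less is known at the level zero itself. Alexander \cite{al96} proved that the nodal domains, i.e.\ the components of $\{f\le0\}$, are bounded for a class of positively-correlated fields, and the recent general criterion of Baldasso \cite{bal26} also requires positive association.

\smallskip
Muirhead \cite{mui22} showed that no sign condition on the correlations is needed for \textit{additive} fields, that is, for
\[ f(x_1,x_2)=g_1(x_1)+g_2(x_2), \]
with $g_1$ and $g_2$ independent centred stationary Gaussian processes on $\R$. The purpose of this note is to give a simpler proof of that result.

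\subsection{Boundedness of the nodal domains}
Write $K_i(t)=\E[g_i(0)g_i(t)]$. We work under the following conditions:

\begin{assumption}
\label{a}
For $i=1,2$ we have $K_i(0)>0$, and:
\begin{enumerate}
\item (Continuity) The sample paths of $g_i$ are continuous;
\item (Decay of correlations) $K_i(t)\to0$ as $t\to\infty$, and $\limsup_{t\to\infty}K_i(t)\log t<\infty$.
\end{enumerate}
\end{assumption}

\begin{theorem}
\label{t:main}
If Assumption \ref{a} holds then, with probability one:
\begin{itemize}
\item For every $\ell\le0$, the set $\{f\le\ell\}$ has no unbounded connected component;
\item For every $\ell>0$, the set $\{f\le\ell\}$ has exactly one unbounded connected component;
\item For every $\ell\in\R$, the set $\{f=\ell\}$ has no unbounded connected component.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{mui22}, in which the $g_i$ are $C^2$-smooth and $K_i(t)\log t\to0$. That paper suggests that its hypotheses could be weakened. Examples that are now covered include the kernels $e^{-|t|}$ and $1/\log(e+|t|)$. The second lies in the regime where the supremum is not asymptotically Gumbel \cite{my75}.
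\end{remark}

\subsection{Discussion of the proof and related work}
The proof in \cite{mui22}, which is the only earlier one that we know of, has three inputs on the extremes of a stationary process. These are the Gumbel limit for the supremum, the joint Poisson limit for high maxima and low minima (both quoted from \cite{llr83}), and a sharp concentration bound for the supremum. The last is obtained by extending the hypercontractive method of Chatterjee \cite{cha14} and Tanguy \cite{tan15}.

\smallskip
We make two changes. First, we fix a height $s$ and choose the length of the interval so that the supremum is close to $s$. We never have to compute this length, and the heights of the two processes match by construction. Concentration on the scale $1/s$ then follows directly from Gaussian isoperimetry and Slepian's inequality.

\smallskip
Second, we do not use the asymptotic independence of maxima and minima. At the critical level one needs two peaks whose heights exceed the depth of every valley between them. By concentration and symmetry this is likely to hold up to an error $O(1/s)$. We remove the error by adding a small multiple of the covariance kernel at each peak. Since the correlations stay away from $-1$, this raises the peaks by more than it can deepen any valley, and its cost in probability does not depend on $s$.

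\smallskip
The planar part of the argument follows \cite{mui22}: we use its blocking rectangles, its ergodicity argument (inspired in turn by \cite{gkr88}), and a variant of its construction of an unbounded path. Comparison with independent variables plus a common Gaussian is a classical device in the study of Gaussian maxima (see \cite{pic67,my75,llr83}). Examining a maximiser under a small independent perturbation is an idea familiar from \cite{cha14,dez15,bl16}, and Cameron--Martin shifts are a standard tool in Gaussian percolation (see, e.g., \cite{mv20}). We do not revisit the other results of \cite{mui22}, on box-crossing estimates, the critical window and higher dimensions.

\medskip
\section{Proof of the main result}
\label{s:2}

Let $g$ be a centred stationary Gaussian process satisfying Assumption \ref{a}, with covariance kernel $K$ and variance $\sigma^2=K(0)$. Let $Z$ denote a standard Gaussian variable and $\Psi(z)=\P(Z>z)$. We need two facts about $g$, the first of which is proved in Section \ref{s:concen}.

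\begin{proposition}[Concentration at a prescribed height]
\label{p:concen}
There are constants $c_1,c_2>0$ and lengths $T(s)$, tending to infinity with $s$, such that for all large $s$ and all $\varepsilon\in[0,\sigma]$,
\[ \P\Big(\big|\sup_{[0,T(s)]}g-s\big|>\varepsilon\Big)\le c_1e^{-c_2s\varepsilon}. \]
\end{proposition}

For $u>0$, let $E_u$ be the set of continuous functions $\varphi:\R\to\R$ for which there are $a<0<b$ with
\[ \varphi(a)>u,\qquad\varphi(b)>u,\qquad\text{and}\qquad\varphi>-u\ \text{ on }[a,b]. \]

\begin{proposition}[Two peaks above every valley]
\label{p:peaks}
We have $\liminf_{u\to\infty}\P(g\in E_u)>0$.
\end{proposition}

Neither statement is affected by multiplying $g$ by a positive constant, so in their proofs we take $\sigma=1$.

\smallskip
We deduce the second proposition from the first using the \textit{Cameron--Martin formula} \cite[Theorem 14.1]{jan97}, in the following form. If $Y$ is a continuous centred Gaussian process and $\xi$ is a finite linear combination of its values, then weighting the probability measure by $e^{\xi-\E[\xi^2]/2}$ gives $Y$ the law of $t\mapsto Y(t)+\E[\xi Y(t)]$.

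\begin{proof}[Proof of Proposition \ref{p:peaks}]
If $K(t)=-1$ for some $t$, then $g(jt)=(-1)^jg(0)$ for all integers $j$, which contradicts $K\to0$. As $K$ is continuous and vanishes at infinity, there is therefore a $\gamma>0$ with $K\ge-1+4\gamma$. Fix constants $B\ge1$, $D$ and $\lambda$ such that
\[ 6c_1e^{-c_2B}+2\Psi(B)\le1/2,\qquad D=2B+1,\qquad\gamma\lambda>D. \]
Let $s\ge B$ be so large that Proposition \ref{p:concen} applies and $|K|\le\gamma$ outside $(-T,T)$, where $T=T(s)$.

\smallskip
We first find peaks that are almost high enough. Realise $g$ as
\[ g=\sqrt{1-s^{-2}}\,X+Y/s, \]
where $X$ and $Y$ are independent and have the law of $g$. Let $a$ and $b$ be the leftmost maximisers of $X$ on $[-2T,-T]$ and on $[T,2T]$. These points are independent of $Y$, so $Y(a)$ and $Y(b)$ are standard Gaussians. Apply Proposition \ref{p:concen}, with $\varepsilon=B/s$, to $X$ on these two intervals and to $-g$ on the four intervals of length $T$ that tile $[-2T,2T]$. By the choice of $B$, with probability at least $1/2$,
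\[ X(a),X(b)\ge s-B/s,\qquad Y(a),Y(b)\ge-B,\qquad\inf_{[-2T,2T]}g\ge-s-B/s. \]
Since $\sqrt{1-s^{-2}}\ge1-s^{-2}$, these bounds imply
\begin{equation}
\label{e:near}
g(a),g(b)\ge s-D/s\qquad\text{and}\qquad g\ge-s-D/s\ \text{ on }[a,b].
\end{equation}

\smallskip
Next we raise the peaks. Put
\[ h(t)=K(t-a)+K(t-b),\qquad\tilde g=g+\lambda h/s,\qquad u=s+(1-2\gamma)\lambda/s. \]
Every point is at distance at least $T$ from one of $a$ and $b$. Hence $h(a)=h(b)\ge1-\gamma$, and $h\ge-1+3\gamma$ everywhere. So \eqref{e:near} gives
\[ \tilde g(a),\tilde g(b)\ge u+\frac{\gamma\lambda-D}{s}\qquad\text{and}\qquad\tilde g\ge-u+\frac{\gamma\lambda-D}{s}\ \text{ on }[a,b], \]
and we conclude that $\P(\tilde g\in E_u)\ge1/2$.

\smallskip
It remains to compare $\tilde g$ with $g$. Condition on $X$, which fixes $a$ and $b$. Passing from $g$ to $\tilde g$ replaces $Y$ by $Y+\lambda h$. This is the Cameron--Martin shift associated with $\xi=\lambda(Y(a)+Y(b))$, whose conditional variance $v$ is at most $4\lambda^2$. The weight $W=e^{\xi-v/2}$ satisfies $\E[W^2\,|\,X]=e^v\le e^{4\lambda^2}$. Averaging over $X$ and using the Cauchy--Schwarz inequality,
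\[ 1/2\le\P(\tilde g\in E_u)=\E\big[W\mathbf{1}_{g\in E_u}\big]\le e^{2\lambda^2}\,\P(g\in E_u)^{1/2}. \]
This proves the claim, because $\lambda$ does not depend on $s$, and $u$ takes all sufficiently large values as $s$ varies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mathcal{E}$ be the event that every bounded subset of $\R^2$ lies inside a rectangle on whose boundary $f>0$. We claim that $\P(\mathcal{E})=1$.

If $g_1$ and $g_2$ both belong to $E_u$, with corresponding points $a_i<0<b_i$, then $f>u-u=0$ on the boundary of $[a_1,b_1]\times[a_2,b_2]$. This rectangle contains $[-R,R]^2$ as soon as $u$ exceeds the maxima of $g_1$ and $g_2$ on $[-R,R]$. So $\mathcal{E}$ occurs if $g_1,g_2\in E_n$ for infinitely many integers $n$, and by independence and Proposition \ref{p:peaks},
\[ \P(\mathcal{E})\ge\limsup_{n\to\infty}\P(g_1\in E_n)\,\P(g_2\in E_n)>0. \]
A stationary Gaussian process whose covariance tends to zero is mixing \cite{mar49}. Hence the independent pair $(g_1,g_2)$ is mixing, and so ergodic, under simultaneous shifts. The event $\mathcal{E}$ is invariant under these shifts, and the claim follows.

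\smallskip
The claim applies to $-f$ as well. Thus almost surely all components of $\{f\le0\}$ and of $\{f\ge0\}$ are bounded, which gives the first and third statements. Moreover, if $\ell>0$, any two unbounded components of $\{f\le\ell\}$ both meet the boundary of some large rectangle on which $f<0$, and therefore coincide.

\smallskip
To finish, it suffices to show that for each small $\delta>0$ there is almost surely an unbounded path in $\{f\le3\delta\}$, since we can then let $\delta\to0$ along a sequence. Apply Proposition \ref{p:concen} to $g_i$ and $-g_i$, with $s=(n+1)\delta$ and $\varepsilon=\delta$. The error bounds are summable in $n$. By the Borel--Cantelli lemma, almost surely for all large $n$ there is an interval $[0,T]$, depending on $i$ and $n$, on which $\inf g_i\le-n\delta$ and $\sup g_i\le(n+2)\delta$.

Let $x_n$ and $y_n$ be the first non-negative times at which $g_1\le-n\delta$ and $g_2\le-n\delta$ respectively. Both sequences are finite, non-decreasing and unbounded, and for large $n$,
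\[ g_1\le(n+2)\delta\ \text{ on }[0,x_n],\qquad g_2\le(n+2)\delta\ \text{ on }[0,y_n]. \]
It follows that $f\le(n+3)\delta-n\delta=3\delta$ on both of the segments
\[ [x_n,x_{n+1}]\times\{y_n\}\qquad\text{and}\qquad\{x_{n+1}\}\times[y_n,y_{n+1}]. \]
These segments join up to form the required path.
\end{proof}

\medskip
\section{Concentration of the supremum}
\label{s:concen}

It remains to prove Proposition \ref{p:concen}. We use two classical inequalities, valid for continuous centred Gaussian processes $X$ and $Y$ of unit variance on a compact subset of $\R$:
\begin{itemize}
\item (Gaussian isoperimetry \cite{bor75,st78}) For $u,z\in\R$ and $\eta\ge0$,
\begin{equation}
\label{e:iso}
\P(\sup X>u)\le\Psi(z)\quad\Longrightarrow\quad\P(\sup X>u+\eta)\le\Psi(z+\eta).
\end{equation}
\item (Slepian's inequality \cite{sle62}) If $\E[X(t)X(t')]\le\E[Y(t)Y(t')]$ for all $t,t'$, then $\P(\sup X\le u)\le\P(\sup Y\le u)$ for all $u$.
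\end{itemize}
The form \eqref{e:iso} follows from the usual one because the maximum of $X$ over a finite set is a $1$-Lipschitz function of a standard Gaussian vector. We also note that a shift of variable in the integral defining $\Psi$ gives
\begin{equation}
\label{e:tail}
\Psi(z+\eta)\le e^{-z\eta-\eta^2/2}\,\Psi(z),\qquad z,\eta\ge0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:concen}]
Recall that $\sigma=1$, and let $s$ be large. We divide the line into blocks of length $L=\lfloor e^{s^2/8}\rfloor$, and define
\[ q(u)=\P\Big(\sup_{[0,L]}g>u\Big)>0,\qquad n=\lceil1/q(s)\rceil,\qquad T(s)=2nL,\qquad M=\sup_{[0,T(s)]}g. \]
By Assumption \ref{a} there is an $A>0$, independent of $s$, such that $K(t)\le\rho:=A/s^2<1$ whenever $|t|\ge L$. We will show that
\begin{equation}
\label{e:goal}
\P(|M-s|>3\eta)\le6e^{-s\eta/2}\qquad\text{for }A/s\le\eta\le1.
\end{equation}
The proposition follows with $c_1=6e^{A/2}$ and $c_2=1/6$, since with these constants it is trivial for $\varepsilon<3A/s$.

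\smallskip
We start with a single block. Let $m$ be a median of $\sup_{[0,1]}g$. The union bound, \eqref{e:iso} and \eqref{e:tail} give, for large $s$,
\[ q(s-1)\le L\,\Psi(s-1-m)\le L\,\Psi(s/2+s/4)\le\Psi(s/2). \]
So if $u\ge s-1$ then $q(u)=\Psi(z)$ for some $z\ge s/2$, and \eqref{e:iso} and \eqref{e:tail} yield $q(u+\eta)\le e^{-s\eta/2}q(u)$. Taking $u=s$ and $u=s-\eta$, and using $1\le nq(s)\le2$, we obtain
\begin{equation}
\label{e:block}
nq(s+\eta)\le2e^{-s\eta/2}\qquad\text{and}\qquad nq(s-\eta)\ge e^{s\eta/2}.
\end{equation}
A union bound over the $2n$ blocks now controls the upper tail:
\[ \P(M>s+\eta)\le2nq(s+\eta)\le4e^{-s\eta/2}. \]

\smallskip
For the lower tail we keep only the alternate blocks $I_j=[2jL,(2j+1)L]$, $0\le j<n$. Let $g^{(j)}$ be independent copies of $g$, independent also of $Z$, and set
\[ Y(t)=\sqrt{1-\rho}\,g^{(j)}(t)+\sqrt{\rho}\,Z,\qquad t\in I_j. \]
This process has unit variance. Its covariance is $(1-\rho)K+\rho\ge K$ within a block, and $\rho\ge K$ between different blocks, so Slepian's inequality applies to $g$ and $Y$ on $\bigcup_jI_j$. Since $\rho s\le\eta$, we have $\sqrt{1-\rho}\,(s-\eta)\ge s-2\eta$. Thus $\sup Y>s-3\eta$ provided that some $g^{(j)}$ exceeds $s-\eta$ on $I_j$ and $\sqrt{\rho}\,Z\ge-\eta$. Therefore
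\begin{align*}
\P(M\le s-3\eta)\le\P(\sup Y\le s-3\eta)&\le\big(1-q(s-\eta)\big)^n+\Psi(\eta/\sqrt{\rho})\\
&\le\exp(-e^{s\eta/2})+e^{-\eta^2/(2\rho)}\le2e^{-s\eta/2},
\end{align*}
by \eqref{e:block}, \eqref{e:tail} and $\rho s\le\eta$. Adding the bounds on the two tails gives \eqref{e:goal}.
\end{proof}

\end{document}
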